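\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[No determinantal power]{The second derivative of the determinant \\ has no determinantal power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_d$ be the sum of the principal $d\times d$ minors of a symmetric
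$n\times n$ matrix. We prove that some power of $\sigma_d$ has a definite
determinantal representation if and only if $d\le 2$ or $d\ge n-1$. In particular,
the second derivative of the determinant has no such power when $n\ge 5$.
The obstruction is an explicit hyperbolic cubic in seven variables.
\end{abstract}

\maketitle

\section{Introduction}

Which hyperbolic polynomials come from determinants of symmetric matrices?
This question goes back to a 1958 conjecture of Lax, see \cite{HV07,LPR05}.
There are two classical sources of hyperbolic polynomials: one can take a
determinant, and one can differentiate. Here we show that differentiation
leads outside the class of determinants, even when arbitrary powers are allowed.
We also find exactly at which derivative this happens.

\smallskip

Let $h$ be a homogeneous polynomial on a real vector space $V$, and fix $e\in V$
with $h(e)>0$. We say that $h$ is \emph{hyperbolic} with respect to $e$, if
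$t\mapsto h(te-x)$ has only real roots for every $x\in V$. We say that $h$ is
\emph{weakly determinantal} with respect to $e$, if
\begin{equation}\label{eq:def}
h(x)^r \, = \, \det L(x) \qquad \text{for all } \ x\in V,
\end{equation}
for some integer $r\ge 1$ and some linear map $L$ from $V$ to real symmetric
matrices, such that $L(e)$ is positive definite. In this case hyperbolicity is a
consequence of the spectral theorem.

G{\aa}rding \cite{Gar59} showed that hyperbolicity is preserved by the
directional derivative $\partial_e$. The basic example is the determinant on the
space $\Sym_n$ of real symmetric $n\times n$ matrices, with $e=I$. Its derivatives
are, up to constants, the coefficients of the characteristic polynomial:
$$
\det(tI+X) \, = \, \sum_{d=0}^n \sigma_d(X)\, t^{n-d}, \qquad
\sigma_d \, = \, \frac{1}{(n-d)!}\ \partial_I^{\,n-d}\det.
$$
These polynomials define the Hessian equations in PDE \cite{CNS85}, and the
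derivative relaxations of semidefinite programs \cite{Ren06}.

\begin{problem}\label{prob:main}
For which $1\le d\le n$ is the polynomial $\sigma_d$ weakly determinantal on
$\Sym_n$? More generally, is the class of weakly determinantal polynomials
closed under $\partial_e$?
\end{problem}

Hyperbolic polynomials in three variables satisfy \eqref{eq:def} with $r=1$
\cite{HV07,LPR05}, and hyperbolic quadratics satisfy it for some $r$ \cite{NT12}.
The first hyperbolic polynomial which is not weakly determinantal is due to
Br\"and\'en \cite{Bra11}. It is a quartic in eight variables obtained from the
V\'amos matroid; see also \cite{AB18,KPV15}. Saunderson \cite{Sau19} gave a cubic
example in $43$ variables.

For derivatives, earlier work points in the positive direction. Their
hyperbolicity cones are known to be defined by linear matrix inequalities for the
elementary symmetric polynomials \cite{San13,Bra14}, for $\sigma_{n-1}$
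\cite{Sau18}, and finally for all $\sigma_d$ by a theorem of Kummer \cite{Kum21}.
These results allow additional factors in the determinant. As far as we know,
it has remained open whether such factors can be avoided.

\begin{thm}\label{thm:main}
Let $1\le d\le n$. The polynomial $\sigma_d$ on $\Sym_n$ is weakly determinantal
with respect to $I$ if and only if $d\le 2$ or $d\ge n-1$. In particular, the
class of weakly determinantal polynomials is not closed under $\partial_e$.
\end{thm}

The first failure is on $\Sym_5$, where $\sigma_4$ is weakly determinantal while
$\partial_I\sigma_4=2\sigma_3$ is not. The rank inequalities used in \cite{Bra11}
cannot detect it. Indeed, the rank function of $\sigma_d$ on positive semidefinite
matrices is the truncation $\min\{d,\operatorname{rank}\}$, which is linearly
representable. Moreover, the Newton inequalities for $\sigma_d$ are certified by
sums of squares \cite{Kum21}.

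The proof rests on the cubic
\begin{equation}\label{eq:cubic}
g(T,s) \, := \, \det T \, - \, s^2\tr T, \qquad T\in\Sym_3, \ \ s\in \rr.
\end{equation}
We show that a representation of $g^r$ would produce three anticommuting complex
structures whose product is zero. We then find $g$ inside every $\sigma_d$ with
$3\le d\le n-2$. Clifford algebras were brought into this subject by Netzer and
Thom \cite{NT12,NT14}, and the case $d=2$ of the theorem is theirs.

All proofs are elementary and self-contained. Theorem~\ref{thm:main} is proved in
Sections~\ref{s:cubic}--\ref{s:positive}. In Section~\ref{s:herm} we solve
Problem~\ref{prob:main} for Hermitian matrices, where already the first derivative
fails. In Section~\ref{s:mixed} we differentiate in several directions, and show
that sum of squares certificates are then lost as well. Section~\ref{s:finrem}
contains comments and open questions.

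\section{Notation}\label{s:notation}

We write $A\succeq 0$ and $A\succ 0$ for positive semidefinite and positive
definite matrices, and $A\oplus B$ for the block diagonal matrix. The space of
complex Hermitian $n\times n$ matrices is denoted by $\Herm_n$, and is viewed as a
real vector space. On $\Sym_n$ and $\Herm_n$ we always take $e=I$.

A map $L$ as in \eqref{eq:def} is called a \emph{representation} of $h^r$. Allowing
a positive constant factor in \eqref{eq:def} does not change the definition, since
$L$ can be rescaled. Neither does allowing Hermitian matrices $L(x)$, since
their real forms represent $h^{2r}$.

We use the following observation repeatedly. If $L$ is a representation of $h^r$, then
\begin{equation}\label{eq:psd}
h(a+te)\ne 0 \ \text{ for all } t>0 \qquad \Longrightarrow \qquad L(a)\succeq 0.
\end{equation}
Indeed, the matrix $L(a)+tL(e)$ is invertible for all $t>0$ and positive definite
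for large~$t$. For $h=\sigma_d$, this applies to every $a\succeq 0$.

\section{A cubic in seven variables}\label{s:cubic}

\subsection{Triangle lemma}
We first describe the representations of cubics which resemble a $3\times 3$
determinant.

\begin{lemma}\label{lem:triangle}
Let $\rho_{12},\rho_{23},\rho_{31}$ be quadratic forms and let $\tau$ be a cubic
form on a real vector space $\mathcal U$. Suppose that
$$
f(x,u) \, = \, x_1x_2x_3-\rho_{23}(u)\,x_1-\rho_{31}(u)\,x_2-\rho_{12}(u)\,x_3+\tau(u)
$$
is weakly determinantal on $\rr^3\oplus\mathcal U$ with respect to
$e=\big((1,1,1),0\big)$. Then, for some $r\ge 1$, there are real $r\times r$ matrices
$N_{12},N_{23},N_{31}$ depending linearly on $u$, such that
\begin{align}
N_{ij}N_{ij}^\top \, &= \, \rho_{ij}(u)\, I \quad \text{for } \ ij\in\{12,23,31\}, \label{eq:side}\\
H+H^\top \, &= \, \tau(u)\, I, \quad \text{where } \ H:=N_{12}N_{23}N_{31}. \label{eq:face}
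\end{align}
\end{lemma}

\begin{proof}
Let $L$ be a representation of $f^r$, so that $L$ has size $3r$. Since $\det L(e)=1$,
we can assume after a congruence that $L(e)=I$. Write $L(x,0)=x_1P_1+x_2P_2+x_3P_3$.
From $f(x,0)=x_1x_2x_3$ we get $\det(tI-P_i)=(t-1)^r\,t^{2r}$. Thus each $P_i$ is an
orthogonal projection of rank~$r$. These projections sum to $I$, so their ranges are
mutually orthogonal. In a suitable orthonormal basis, we have
$$
L(x,u) \, = \, \big(x_1I\oplus x_2I\oplus x_3I\big) \, + \, N(u),
$$
where $N$ is linear in $u$ and has $r\times r$ blocks $N_{ij}=N_{ji}^\top$.

Fix $u$. Comparing the coefficients of $x_2^rx_3^r$ in $\det L=f^r$, we get
$\det(x_1I+N_{11})=x_1^r$. Since $N_{11}$ is symmetric, this gives $N_{11}=0$.
In the same way, $N_{22}=N_{33}=0$. Now compare the coefficients of $x_3^r$:
$$
\det\big(x_1x_2I-N_{12}N_{12}^\top\big) \, = \, (x_1x_2-\rho_{12})^r.
$$
This proves \eqref{eq:side} for $ij=12$, and the other two cases are the same.
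The blocks are square, so we also have $N_{ij}^\top N_{ij}=\rho_{ij}I$.

Finally, let $\delta:=x_2x_3-\rho_{23}$, and assume that $\delta\ne 0$. The lower
right $2r\times 2r$ block of $L$ has determinant $\delta^r$, and its inverse is
$$
\frac1\delta\begin{pmatrix} x_3I & -N_{23}\\ -N_{32} & x_2I\end{pmatrix}.
$$
The Schur complement of this block is
$x_1I-\delta^{-1}\big(\rho_{12}x_3I+\rho_{31}x_2I-H-H^\top\big)$. Therefore,
$$
f^r \, = \, \det L \, = \, \det\big((f-\tau)I+H+H^\top\big).
$$
As $x_1$ varies, $f$ takes all real values. Hence all eigenvalues of the symmetric
matrix $H+H^\top$ are equal to $\tau$, which proves \eqref{eq:face}.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:cubic}
The cubic $g$ in \eqref{eq:cubic} is not weakly determinantal with respect to $(I_3,0)$.
\end{prop}

\begin{proof}
Let $x_i=T_{ii}$, and let $a=T_{12}$, $b=T_{23}$, $c=T_{31}$. Then $g$ has the form
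in Lemma~\ref{lem:triangle}, with
$$
\rho_{12}=a^2+s^2, \qquad \rho_{23}=b^2+s^2, \qquad \rho_{31}=c^2+s^2, \qquad \tau=2abc.
$$
Suppose that $g$ is weakly determinantal. By \eqref{eq:side}, the matrix $N_{12}$
vanishes when $a=s=0$, so it does not depend on $b$ and $c$. The same reasoning applies
to $N_{23}$ and $N_{31}$. Thus
$$
N_{12}=aU_1+sV_1, \qquad N_{23}=bU_2+sV_2, \qquad N_{31}=cU_3+sV_3,
$$
where all $U_k$ and $V_k$ are orthogonal, again by \eqref{eq:side}.

Take $a=b=c=1$ and $s=0$ in \eqref{eq:face}. The matrix $H=U_1U_2U_3$ is orthogonal
and satisfies $H+H^\top=2I$. Hence $(H-I)(H-I)^\top=0$, so $U_1U_2U_3=I$. Replace
$N_{ij}$ with $O_iN_{ij}O_j^\top$, where $O_1=I$, $O_2=U_1$ and $O_3=U_1U_2$. This
preserves \eqref{eq:side} and \eqref{eq:face}, and makes $U_1=U_2=U_3=I$.

The mixed terms in \eqref{eq:side} now give $V_k^\top=-V_k$. Equation \eqref{eq:face}
says that the symmetric part of
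$$
H \, = \, (aI+sV_1)(bI+sV_2)(cI+sV_3)
$$
is equal to $abc\, I$. The coefficients of $cs^2$, $bs^2$ and $as^2$ show that
$$
V_jV_k+V_kV_j \, = \, 0 \qquad \text{for all } \ j\ne k.
$$
In particular, $V_3V_2V_1=-V_1V_2V_3$. The coefficient of $s^3$ then gives
$$
0 \, = \, V_1V_2V_3+(V_1V_2V_3)^\top \, = \, V_1V_2V_3-V_3V_2V_1 \, = \, 2\,V_1V_2V_3.
$$
This is impossible, since the $V_k$ are invertible.
\end{proof}

\section{Derivatives of the determinant}\label{s:main}

\subsection{Reduction to degree three}

\begin{lemma}\label{lem:reduce}
Let $3\le d\le n$ and $m:=n-d+3$. If $\sigma_d$ is weakly determinantal on $\Sym_n$,
then $\sigma_3$ is weakly determinantal on $\Sym_m$. The same holds for $\Herm_n$
and $\Herm_m$.
\end{lemma}

\begin{proof}
Let $L$ be a representation of $\sigma_d^r$, and let $Q:=L(0_m\oplus I_{d-3})$.
By \eqref{eq:psd}, we have $Q\succeq 0$. Denote by $k$ the rank of $Q$, and by
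$\kappa>0$ the product of its nonzero eigenvalues. For an $m\times m$ matrix $X$, let
$L'(X)$ be the compression of $L(X\oplus 0)$ to $\ker Q$. Then $L'(I_m)\succ 0$,
because it is also the compression of $L(I_n)$. In an orthonormal eigenbasis of $Q$,
we see that
$$
\sigma_d\big(X\oplus tI_{d-3}\big)^r \, = \, \det\big(L(X\oplus 0)+tQ\big)
\, = \, \kappa\, t^k\det L'(X) \, + \, \text{lower order terms in $t$}.
$$
On the other hand, the leading term of $\sigma_d(X\oplus tI_{d-3})$ is
$t^{d-3}\sigma_3(X)$. Both leading coefficients are nonzero at $X=I_m$. We conclude
that $k=r(d-3)$ and $\sigma_3^r=\kappa\det L'$.
\end{proof}

The positive half of the theorem is given by the following lemma. Its proof is
postponed until Section~\ref{s:positive}.

\begin{lemma}\label{lem:positive}
Let $n\ge 2$. Then $\sigma_2$ is weakly determinantal on $\Sym_n$ and on $\Herm_n$,
and $\sigma_{n-1}$ is weakly determinantal on $\Sym_n$.
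\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
The cases $d=1$ and $d=n$ are trivial, and the cases $d=2$ and $d=n-1$ are covered by
Lemma~\ref{lem:positive}.

Let $3\le d\le n-2$, and suppose that $\sigma_d$ is weakly determinantal. By
Lemma~\ref{lem:reduce}, there is a representation $L$ of some power $\sigma_3^r$ on
$\Sym_m$, where $m\ge 5$. For $T\in \Sym_3$ and $s\in\rr$, let
$$
X(T,s) \, := \, T\,\oplus\,\diag(s,-s)\,\oplus\, 0_{m-5}.
$$
The middle block has trace $0$ and determinant $-s^2$. Therefore,
$$
\sigma_3\big(X(T,s)\big) \, = \, \det T-s^2\tr T \, = \, g(T,s).
$$
The matrix $L(X(I_3,0))$ is positive semidefinite by \eqref{eq:psd}, and has determinant
$g(I_3,0)^r=1$. Hence it is positive definite, and $L(X(T,s))$ is a representation
of $g^r$. This contradicts Proposition~\ref{prop:cubic}. \qed

\begin{rem}
The same formula shows that $g$ is hyperbolic. Indeed, $\sigma_3$ is hyperbolic with
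respect to every positive definite matrix \cite{Gar59}. By continuity, it is also
hyperbolic with respect to $X(I_3,0)$, where it does not vanish.
\end{rem}

\section{Proof of Lemma~\ref{lem:positive}}\label{s:positive}

Both constructions use the standard Clifford matrices. For $k\ge 1$, let
$$
\gamma_j \, := \,
\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(j-1)}\otimes
\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(k-j)},
\qquad 1\le j\le k.
$$
These are real symmetric matrices of size $2^k$ with zero trace, and
\begin{equation}\label{eq:cliff}
\gamma_i\gamma_j+\gamma_j\gamma_i \, = \, 2\delta_{ij}\, I.
\end{equation}

\subsection{The case $d=2$}
We follow \cite{NT12}. Let $X^\circ:=X-\frac1n(\tr X)I$. On either space, we have
$$
\sigma_2(X) \, = \, \tfrac{n-1}{2n}(\tr X)^2-\tfrac12\tr\big((X^\circ)^2\big)
\, = \, \ell_0^2-\ell_1^2-\ldots-\ell_k^2,
$$
for real linear forms $\ell_j$ such that $\ell_0(I)>0$ and $\ell_j(I)=0$ for $j\ge 1$.
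The matrix $M:=\ell_1\gamma_1+\ldots+\ell_k\gamma_k$ has zero trace, and
$M^2=(\ell_1^2+\ldots+\ell_k^2)I$. Thus $\det(\ell_0I+M)=\sigma_2^{\,r}$ with
$r=2^{k-1}$. At $X=I$, the matrix $\ell_0I+M$ is a positive multiple of the identity.

\subsection{The case $d=n-1$}
Take $k=n$ and $r=2^n$. Let $W$ be the $nr\times r$ matrix obtained by stacking
$\gamma_1/\sqrt n,\ldots,\gamma_n/\sqrt n$. By \eqref{eq:cliff}, for every
$S\in\Sym_n$ we have
$$
W^\top(S\otimes I_r)\,W \, = \, \frac1n\sum_{i,j}S_{ij}\,\gamma_i\gamma_j
\, = \, \frac{\tr S}{n}\, I_r.
$$
In particular, $W^\top W=I_r$, so we can complete $W$ to an orthogonal matrix $(W\,|\,U)$.
Define $L(X):=U^\top(X\otimes I_r)\,U$, and note that $L(I)=I$. For invertible $X$,
Jacobi's identity for complementary minors gives
$$
\det L(X) \, = \, \det(X\otimes I_r)\cdot\det\big(W^\top(X^{-1}\otimes I_r)\,W\big)
\, = \, \Big(\frac{\det X\cdot\tr X^{-1}}{n}\Big)^r
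\, = \, \Big(\frac{\sigma_{n-1}(X)}{n}\Big)^r.
$$
By continuity, this holds for all $X$. \qed

\section{Hermitian matrices}\label{s:herm}

The last construction needs $S_{ij}=S_{ji}$, so it does not apply to Hermitian
matrices. In fact, no construction does.

\begin{thm}\label{thm:herm}
Let $1\le d\le n$. The polynomial $\sigma_d$ on $\Herm_n$ is weakly determinantal if and
only if $d\le 2$ or $d=n$.
\end{thm}

\begin{proof}
The case $d=1$ is trivial, the case $d=2$ is in Lemma~\ref{lem:positive}, and
$\sigma_n^2$ is the determinant of the real form of~$X$.

Suppose that $\sigma_d$ is weakly determinantal, where $3\le d\le n-1$. By
Lemma~\ref{lem:reduce}, so is $\sigma_3$ on $\Herm_m$ for some $m\ge 4$. For
$T\in\Herm_3$ and $s\in\rr$, we have
$$
\sigma_3\big((T+sI_3)\oplus(-s)\oplus 0_{m-4}\big)
\, = \, \det(T+sI_3)-s\,\sigma_2(T+sI_3) \, = \, \det T-s^2\tr T-2s^3.
$$
As in the proof of Theorem~\ref{thm:main}, this cubic is weakly determinantal with
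respect to $(I_3,0)$. Now $a=T_{12}$, $b=T_{23}$ and $c=T_{31}$ are complex, and
Lemma~\ref{lem:triangle} applies with
$$
\rho_{12}=|a|^2+s^2, \quad \rho_{23}=|b|^2+s^2, \quad \rho_{31}=|c|^2+s^2,
\quad \tau=2\operatorname{Re}(abc)-2s^3.
$$
We normalize at $a=b=c=1$, $s=0$, as in the proof of Proposition~\ref{prop:cubic}. This gives
$$
N_{12} \, = \, (\operatorname{Re}a)\,I+(\operatorname{Im}a)\,J_1+sV_1,
$$
and similar formulas for $N_{23}$ with $b,J_2,V_2$, and for $N_{31}$ with $c,J_3,V_3$.
By \eqref{eq:side}, the matrices $J_k,V_k$ are orthogonal and skew-symmetric, and
$J_kV_k=-V_kJ_k$.

Take $s=0$ and $(a,b,c)=(\ii,-\ii,1)$ in \eqref{eq:face}, where $\ii=\sqrt{-1}$.
The orthogonal matrix $H=-J_1J_2$ satisfies $H+H^\top=2I$. Hence $H=I$ and $J_1=J_2$.
Similarly, the point $(1,\ii,-\ii)$ gives $J_2=J_3$. Denote this common matrix by~$J$.
It anticommutes with $V_2$ and $V_3$, so it commutes with $K:=V_2V_3$.

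Next, take $b=c=0$ and $a\in\{1,\ii\}$. The coefficient of $s^2$ in \eqref{eq:face} shows
that both $K$ and $JK$ are skew-symmetric. But then $-JK=(JK)^\top=KJ=JK$. Thus
$JK=0$, a contradiction.
\end{proof}

\section{Mixed derivatives}\label{s:mixed}

\subsection{Wronskians}
The \emph{Wronskian} of $h$ in directions $a,b$ is the polynomial
$$
\Delta_{a,b}\,h \, := \, \partial_ah\cdot\partial_bh \, - \, h\cdot\partial_a\partial_bh.
$$
When $h$ is hyperbolic and $a,b$ lie in its closed hyperbolicity cone, this polynomial is
nonnegative. Kummer, Plaumann and Vinzant \cite{KPV15} showed that it is a sum of squares
when $h$ is weakly determinantal. We include a proof for completeness.

\begin{lemma}[\cite{KPV15}]\label{lem:KPV}
Let $L$ be a representation of $h^r$, and suppose that $L(a),L(b)\succeq 0$. Then
$\Delta_{a,b}\,h$ is a sum of squares of polynomials.
\end{lemma}

\begin{proof}
After rescaling $h$, we can assume that $L(e)=I$. The matrix $L(x)$ is diagonalizable, and
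its eigenvalues are roots of $t\mapsto h(te-x)$. Hence this polynomial annihilates $L(x)$.
Its constant term is $\pm h(x)$, so the matrix $R:=h\,L^{-1}$ has polynomial entries. Now
$$
r\,\Delta_{a,b}\,h \, = \, -h^2\,\partial_a\partial_b\log|\det L|
\, = \, \tr\big(R\,L(a)\,R\,L(b)\big),
$$
which is the sum of the squares of the entries of $L(a)^{1/2}R\,L(b)^{1/2}$.
\end{proof}

In view of the results in \cite{Kum21}, one may hope that this weaker property survives
differentiation. It does not, once the directions are allowed to differ.

Let $e_1,e_2,e_3,f_1,f_2,f_3$ be the standard basis of $\rr^6$. In the rest of this section,
indices are taken modulo~$3$. Define positive semidefinite matrices of rank two,
$$
A_i \, := \, f_if_i^\top+(e_i+f_{i+1})(e_i+f_{i+1})^\top, \qquad i=1,2,3,
$$
and let $E_i:=e_ie_i^\top$.

\begin{thm}\label{thm:mixed}
Let $h:=\partial_{A_1}\partial_{A_2}\partial_{A_3}\det$, a cubic on $\Sym_6$. Then
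$\Delta_{E_1,E_2}\,h$ is not a sum of squares. In particular, $h$ is not weakly determinantal.
\end{thm}

\subsection{Choi's form}
For $z\in\rr^3$, let $\Phi(z)\in\Sym_3$ be given by
$$
\Phi_{ii}:=2z_i^2+z_{i+1}^2 \qquad \text{and} \qquad \Phi_{ij}:=-z_{i+1}z_{j+1} \ \text{ for } \ i\ne j.
$$

\begin{lemma}[Choi \cite{Choi75}]\label{lem:choi}
The biquadratic form $F(y,z):=y^\top\Phi(z)\,y$ is not a sum of squares.
\end{lemma}

\begin{proof}
Suppose that $F=\sum_k\ell_k^2$. Then the $\ell_k$ are bilinear. Since $F$ has no term
$y_i^2z_{i+2}^2$, no $\ell_k$ has a term $y_iz_{i+2}$. Let $\xi_i$ be the vector of
coefficients of $y_iz_{i+1}$ in the forms $\ell_k$. The terms $y_i^2z_{i+1}^2$ and
$y_iy_{i+1}z_{i+1}z_{i+2}$ of $F$ give $|\xi_i|=1$ and $\xi_i\cdot\xi_{i+1}=-1$. Thus
$\xi_1=-\xi_2=\xi_3=-\xi_1$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:slice}
For $Y\in\Sym_3$ and $z\in\rr^3$, let $X=(Y-\Gamma)\oplus Z$, where
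$$
\Gamma:=\begin{pmatrix}0&z_1&z_3\\ z_1&0&z_2\\ z_3&z_2&0\end{pmatrix}
\qquad \text{and} \qquad
Z:=2\begin{pmatrix}0&z_3&z_2\\ z_3&0&z_1\\ z_2&z_1&0\end{pmatrix}.
$$
Then $h(X)=2\det Y-2\tr\big(Y\Phi(z)\big)$.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,2,3\}$, let $w_i=e_i+f_{i+1}$ if $i\in S$, and $w_i=f_i$ otherwise.
By linearity in each direction, $h=\sum_Sh_S$, where $h_S(X)$ is the coefficient of
$t_1t_2t_3$ in $\det\big(X+\sum_it_iw_iw_i^\top\big)$.

The map $\zz^6\to\zz^3$ given by $v\mapsto(w_i\cdot v)_i$ is onto. Choose a basis
$c_1,c_2,c_3$ of its kernel, and append preimages of the three unit vectors. The resulting
matrix $C$ has determinant $\pm1$, and
$$
C^\top\Big(X+\sum_it_iw_iw_i^\top\Big)C \, = \, C^\top XC+\diag(0,0,0,t_1,t_2,t_3).
$$
It follows that
\begin{equation}\label{eq:gram}
h_S(X) \, = \, \det\big(c_i^\top Xc_j\big)_{1\le i,j\le 3} \qquad \text{for all } \ X\in \Sym_6.
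\end{equation}
Write $T=Y-\Gamma$. Up to cyclic shifts of the indices, there are four cases:
$$
\begin{array}{c|c|c}
S & c_1,\ c_2,\ c_3 & h_S(T\oplus Z)\\ \hline
\varnothing & e_1,\ e_2,\ e_3 & \det T\\
\{1\} & e_2,\ e_3,\ f_1 & 0\\
\{1,2\} & e_3,\ f_1,\ f_2-e_1 & -4\,T_{33}\,z_3^2\\
\{1,2,3\} & e_1-f_2,\ e_2-f_3,\ e_3-f_1 & \det(T+2\Gamma)
\end{array}
$$
Summing over all $S$, we obtain
$$
h(X) \, = \, \det(Y-\Gamma)+\det(Y+\Gamma)-4\sum_iY_{ii}z_i^2
\, = \, 2\det Y+2\tr(Y\adj\Gamma)-4\sum_iY_{ii}z_i^2.
$$
It remains to note that $\Phi(z)=2\diag(z_1^2,z_2^2,z_3^2)-\adj\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mixed}}
On the subspace in Lemma~\ref{lem:slice}, the derivative $\partial_{E_i}$ is the partial
derivative in $Y_{ii}$. Substitute $Y=yy^\top$, so that $\det Y=0$ and $\adj Y=0$. Then
$$
h=-2F(y,z), \qquad \partial_{E_i}h=-2\Phi_{ii}(z), \qquad \partial_{E_1}\partial_{E_2}h=2y_3^2,
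$$
and therefore
$$
\tfrac14\,\Delta_{E_1,E_2}\,h \, = \, y_3^2\,F(y,z) \, + \, \Phi_{11}(z)\,\Phi_{22}(z).
$$
If this polynomial is a sum of squares, then so is its part of lowest degree in $z$, namely
$y_3^2F$. Each of these squares vanishes on the hyperplane $y_3=0$, and is thus divisible
by $y_3^2$. Hence $F$ is a sum of squares, contradicting Lemma~\ref{lem:choi}.

By \eqref{eq:gram}, we have $h(X)>0$ for all $X\succ 0$. The second claim now follows from
\eqref{eq:psd} and Lemma~\ref{lem:KPV}. \qed

\begin{rem}
Sums of squares of a given degree form a closed cone. Thus Theorem~\ref{thm:mixed} also
holds for the positive definite directions $A_i+\varepsilon I$, when $\varepsilon>0$ is small.
\end{rem}

\section{Final remarks}\label{s:finrem}

\subsection{Mixed characteristic polynomials}
Consider the homogeneous polynomial
$$
\mu(X,s) \, := \, (1-s\partial_{A_1})(1-s\partial_{A_2})(1-s\partial_{A_3})\det X.
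$$
Here $\mu(tI,1)$ is the mixed characteristic polynomial of Marcus, Spielman and
Srivastava \cite{MSS15}. The leading coefficient of $\Delta_{E_1,E_2}\,\mu$ in $s$ is
$\Delta_{E_1,E_2}\,h$. Hence $\Delta_{E_1,E_2}\,\mu$ is not a sum of squares. By
\eqref{eq:psd} and Lemma~\ref{lem:KPV}, the polynomial $\mu$ is not weakly determinantal
with respect to $(I,0)$.

\subsection{Quaternions}
Applied to the cubic $g+2\lambda s^3$, the proof of Proposition~\ref{prop:cubic} gives
$V_1V_2V_3=\lambda I$. This forces $\lambda=\pm1$, and in that case $V_1,V_2,V_3$ satisfy
the quaternion relations up to orientation. The cubic $g$ is the midpoint of these two cases.

\subsection{Elementary symmetric polynomials}
The restriction of $\sigma_d$ to diagonal matrices is the elementary symmetric polynomial
of degree~$d$. Our obstruction needs the off-diagonal entries of $T$, which force the matrices
$V_k$ to anticommute. We do not know whether all elementary symmetric polynomials are
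weakly determinantal.

\subsection{Two directions}
Let $A\succ 0$. A congruence transforms $\partial_A\det$ into a multiple of $\sigma_{n-1}$, so
its Wronskians in positive semidefinite directions are sums of squares, by
Lemmas~\ref{lem:positive} and~\ref{lem:KPV}. Theorem~\ref{thm:mixed} shows that this can fail
after three derivatives. We leave open the case of $\partial_A\partial_B\det$.

\end{document}
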